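\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\bP{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Cx{\mathbb{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\renewcommand\H{\mathrm{H}}
\newcommand\ch{\mathrm{ch}}
\newcommand\td{\mathrm{td}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We classify holomorphic Engel structures on smooth projective fourfolds, solving a problem posed by Presas and Sol\'a Conde. Each is either the Cartan prolongation of a contact threefold or the bundle of null directions of a threefold with a holomorphic conformal structure, so there is an explicit list. To rule out non-uniruled fourfolds with vanishing Chern numbers, we use the recent log abundance theorem.
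\end{abstract}

\title{The classification of projective Engel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

An Engel structure is a plane field on a fourfold whose first and second brackets span distributions of ranks three and four. Along with line fields, contact structures and even contact structures, these are the only distributions with a local normal form which is stable under perturbation \cite{Mon}. Contact structures on projective manifolds were reduced to the Fano case in \cite{Ye,KPSW,Dem}, and that case has recently been treated in \cite{OAI1}. Here we deal with Engel structures.

There are many holomorphic Engel structures on $\Cx^4$ \cite{CP}, but projective examples are scarce. Presas and Sol\'a Conde \cite{PS} posed the problem of classifying them, and described two families of $\bP^1$-bundles over threefolds: Cartan prolongations of contact structures, and Lorentzian tubes of conformal structures. They also classified the Engel structures satisfying certain positivity conditions. An Engel structure $D$ contains a characteristic line field $W$, and they recognise the first family when $W^*$ is not pseudo-effective. To recognise the second, they assume that $W$ has a complement in $D$, which provides another foliation to study. In general no such complement is given, and it is not even clear that the fourfold must contain a rational curve.

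Our main results are Theorem \ref{mainthm} and Corollary \ref{listcor}, which show that the two families account for all projective Engel manifolds. Combined with \cite{Ye,JR}, this leaves only the Cartan prolongations of $\bP^3$ and of projectivised cotangent bundles of surfaces, and the Lorentzian tubes over \'etale quotients of abelian threefolds and of the Lie ball.

The argument is organised around the line bundles $F=W^*$ and $P=\det D^*$, in terms of which all the Chern classes can be written. If $F$ is not nef, then we have a Cartan prolongation, much as in \cite{PS}. Proposition \ref{tubeprop} shows that if $F$ is nef but $9P-F$ is not, then an extremal contraction exhibits the fourfold as a Lorentzian tube.

The bulk of the work, in \S \ref{residualsn}, is to show that $F$ and $9P-F$ cannot both be nef. When $P$ is big, the flat partial connections along $W$ give relations between Chern numbers which force $D$ to be Bogomolov unstable. An argument in the style of \cite{Rei} then produces a complement to $W$, and with it a contradiction (Proposition \ref{bigprop}). When $P$ is not big, all the Chern numbers vanish. We then find either a fibration over a curve or an \'etale cover carrying infinitesimal symmetries of $D$, and show that both are incompatible with the bracket conditions. The use of the Albanese map in this step adapts ideas from \cite{CH,Hac,Cao}.

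One ingredient is at present only available as a preprint, namely log abundance for klt fourfolds \cite{OAI2}. It is needed only for Proposition \ref{nonuniruledprop}. For fourfolds which are uniruled, or which have a non-zero Chern number, the classification is independent of it.

\subsection*{Notation}

We work over $\Cx$, and $X$ is always a smooth connected projective fourfold, with tangent bundle $T$, canonical bundle $K$ and an ample class $H$. Line bundles are written additively, with $\equiv$ for numerical equivalence, and we often omit pullbacks. We write $A\preceq B$ if $B-A$ is pseudo-effective. We use the cone, base point free and vanishing theorems as in \cite{KM}.

For a nef class $P$, the numerical dimension $\nu(P)$ is the largest $j$ with $P^jH^{4-j}>0$. The nef reduction of $P$ is the almost holomorphic fibration of \cite{BCE}: it has $P\equiv 0$ on general fibres, and it contracts every $P$-trivial curve through a very general point. Its base has dimension $n(P)\ge\nu(P)$.

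\tableofcontents

\section{Engel structures and their Chern classes}

\subsection{The Engel flag}

\begin{definition}
An Engel structure on $X$ is a subbundle $D\subset T$ of rank $2$ such that $E:=D+[D,D]$ is a subbundle of rank $3$ and $E+[E,E]=T$.

Write $\theta\co T\to L:=T/E$ for the projection. The characteristic line field $W\subset E$ is the kernel of the skew form $\theta([-,-])$ on $E$.
\end{definition}

Since $D$ is isotropic for this form, it contains $W$. Setting $N:=D/W$, brackets give isomorphisms $W\otimes N\cong E/D$ and $N\otimes E/D\cong L$. Thus for $F:=W^*$ and $P:=\det D^*$, the graded pieces of the flag $W\subset D\subset E\subset T$ are
\begin{equation}\label{roots}
W=-F,\qquad N=F-P,\qquad E/D=-P,\qquad L=F-2P.
\end{equation}
In particular,
\begin{equation}\label{chern}
K=4P-F=F-2L,\qquad \ch_2(T)=\tfrac34(F^2+L^2).
\end{equation}

Because $[W,E]\subset E$, Bott's partial connection on $T/W$ along $W$ induces partial connections on $L$ and on $V:=E/W$. The isomorphism $W\otimes N\cong E/D$ says that the line $N\subset V$ is nowhere parallel.

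\begin{example}\label{cartanex}
Given a threefold $Y$ with a contact distribution $C\subset T_Y$, let $p\co X\to Y$ be the bundle of lines in $C$. At a line $\ell$, set $D_\ell:=(dp)^{-1}(\ell)$. This is the \emph{Cartan prolongation} of $Y$. Here $W=T_{X/Y}$.
\end{example}

\begin{example}\label{tubeex}
A holomorphic conformal structure on a threefold $Y$ amounts to a bundle $p\co X\to Y$ of smooth conics in the planes of tangent directions. The same formula $D_\ell:=(dp)^{-1}(\ell)$ defines the \emph{Lorentzian tube} of $Y$. Here $D=W\oplus T_{X/Y}$, and the leaves of $W$ are the null geodesics.
\end{example}

From now on, we fix an Engel structure $D$ on $X$.

\subsection{Numerical constraints}

We will make repeated use of the following results for a projective manifold $Y$ of dimension $n\ge 2$.
\begin{itemize}
\item (Demailly \cite{Dem}) If an invertible subsheaf of $\Omega^1_Y$ is pseudo-effective, then the distribution it defines is integrable.
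\item (Bogomolov \cite{Bog}) No invertible subsheaf of $\Omega^1_Y$ is big. Restricting to a general surface, it follows that a nef one has $\nu\le 1$.
\item (Siu \cite[Theorem 2.2.15]{Laz}) If $A,B$ are nef and $A^n>nA^{n-1}B$, then $A-B$ is big.
\item (Hodge index theorem) For nef classes $H_i$, the quadratic form $A\mapsto A^2H_1\cdots H_{n-2}$ has at most one positive eigenvalue.
\end{itemize}

\begin{lemma}\label{basiclemma}
The following hold.
\begin{enumerate}
\item The class $-L$ is not pseudo-effective. If $F$ is nef, then neither is $-N$.
\item There is no prime divisor to which $D$ is tangent.
\item On any rational curve $\bP^1\to X$, one of the line bundles \eqref{roots} has degree at least $2$.
\item The numbers $s_i:=F^{4-i}P^i$ satisfy $s_0=0$, $s_1=s_2$ and $s_4=2s_3-s_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $E$ is not integrable, (1) follows from Demailly's theorem and the identity $-L=F-2N$. If $D$ were tangent to a divisor, then its brackets would be too, which gives (2). For (3), note that $T_{\bP^1}$ maps non-trivially to one of the graded pieces.

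The partial connections imply that the Atiyah classes of $L$ and $V$ have coefficients in the rank $3$ bundle $(T/W)^*$, so all polynomials of degree $4$ in their Chern classes vanish; this is Bott's argument \cite{Bot}. Since $c_1(V)^2-4c_2(V)=F^2$, we have $F^4=F^2L^2=L^4=0$. Substituting $L=F-2P$ gives (4).
\end{proof}

\section{Prolongations from rational curves}

\subsection{Cartan prolongations}

The following is a mild strengthening of the corresponding result in \cite{PS}.

\begin{proposition}\label{cartanprop}
If $F$ is not nef, then $(X,D)$ is a Cartan prolongation.
\end{proposition}
\begin{proof}
There is a curve on which $W$ is ample. By \cite{BM} and \cite[Theorems 1 and 2]{KST}, the regular foliation $W$ then has a leaf isomorphic to $\bP^1$. By Reeb stability, in the form of \cite[Corollary 2.11]{Hor}, we have $W=T_{X/Y}$ for a $\bP^1$-bundle $X\to Y$.

As $[W,E]\subset E$, the distribution $E$ descends to a contact distribution $C$ on $Y$. The line $N\subset V$ defines a map from $X$ to the bundle of lines in $C$. This is \'etale on fibres because $N$ is nowhere parallel, so it is an isomorphism, and it identifies $D$ with the distribution of Example \ref{cartanex}.
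\end{proof}

\subsection{Extremal contractions}

In this subsection we assume that $F$ is nef, and we let $\phi\co X\to Y$ be the contraction of a $K$-negative extremal ray $\Gamma$. Recall that a smooth Fano threefold has $c_1c_2=24$ and $c_1^3\le 64$ \cite{IP}.

\begin{lemma}\label{fibrelemma}
If $\dim Y<4$, then $\dim Y=3$.
\end{lemma}
\begin{proof}
On a general fibre $\Phi$, put $k=-K_\Phi$. Then $F\equiv ak$ with $a\ge 0$, and $L\equiv\frac{1+a}{2}k$. By \eqref{chern}, $\ch_2(T_\Phi)$ is at least $\frac{3}{16}k^2$. If $\Phi$ is a surface, then $\ch_2=\frac32k^2-12$, so $k^2>9$. If $\Phi$ is a threefold, then $\ch_2\cdot k=\frac12k^3-24$, so $k^3>64$. Both are impossible for Fano manifolds. Finally, if $X$ had Picard number $1$, then $F^4=L^4=0$ would give $K\equiv0$.
\end{proof}

\begin{lemma}\label{raylemma}
If $P\cdot\Gamma\le0$, then $P\cdot\Gamma=0$ and $\dim Y=3$. In particular, $P$ is nef.
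\end{lemma}
\begin{proof}
Let $\ell$ be the least value of $-K\cdot C$ for rational curves $C$ in $\Gamma$. The Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{Wis} says that the dimensions of the exceptional locus and of any non-trivial fibre add up to at least $3+\ell$.

If $P\cdot\Gamma<0$, then $\ell\ge4$ because $-K=F-4P$. This excludes birational contractions and conic bundles, contradicting Lemma \ref{fibrelemma}. As $4P=K+F$ can only fail to be nef on a $K$-negative ray, it follows that $P$ is nef.

Now take $P\cdot\Gamma=0$. On fibres of $\phi$, the classes \eqref{roots} become $(-k,k,0,k)$ for $k=-K$, so $\ell\ge2$ by Lemma \ref{basiclemma}(3). Suppose that $\phi$ is birational. Then it contracts a prime divisor $Z$ to a curve or a point, and $Z\equiv-\lambda k$ on fibres for some rational $\lambda>0$. The map $D|_Z\to\cO_Z(Z)$ is non-zero by Lemma \ref{basiclemma}(2), and it cannot factor through the $\phi$-ample bundle $N$. It therefore gives a non-zero section of $(F+Z)|_Z$, so $\lambda\le1$.

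The higher direct images of $K$ and $K-Z$ vanish, and $\phi_*(K|_Z)=0$. Thus $\chi(Z,K+m\phi^*h)=0$ for $h$ ample on $Y$ and all $m$. On fibres, the Riemann--Roch integrand $e^K\td(T)(1-e^{-Z})/Z$ is
\[
\left(1-\frac k2+\frac{k^3}{24}\right)\left(1+\frac{\lambda k}2+\frac{\lambda^2k^2}6+\frac{\lambda^3k^3}{24}\right).
\]
If $\phi(Z)$ is a curve, then the coefficient of $k^2$ must vanish, giving $\lambda=\frac32$, which is too large. If $\phi(Z)$ is a point, then the coefficient $\frac1{24}(\lambda-1)(\lambda^2-\lambda-1)$ of $k^3$ must vanish, so $\lambda=1$. Our section of $(F+Z)|_Z\equiv0$ then has no zeros, so $Z$ is smooth with $T_Z\cong(T/W)|_Z$. This has Chern roots $(k,0,k)$, so $Z$ is Fano with $2k^3=c_1c_2=24$. Hence $c_1^3=96$, which is impossible.

Therefore $\dim Y<4$, and Lemma \ref{fibrelemma} applies.
\end{proof}

\subsection{Lorentzian tubes}

\begin{proposition}\label{tubeprop}
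If $F$ is nef and $9P-F$ is not, then $(X,D)$ is a Lorentzian tube.
\end{proposition}
\begin{proof}
Since $4(9P-F)=9K+5F$, there is an extremal rational curve $C$ with $0<-K\cdot C\le5$ on which $9P-F=5P+K$ is negative. Then $P\cdot C\le0$. By Lemma \ref{raylemma}, the contraction $\phi\co X\to Y$ has general fibre $f\cong\bP^1$, on which the bundles \eqref{roots} have degrees $(-2,2,0,2)$. Let $M\subset T$ be the saturated invertible subsheaf tangent to the fibres.

Let $S$ be the preimage of a general complete intersection curve in $Y$. It is a $\bP^1$-bundle, because the ray contains no rational curve with $-K\cdot C=1$. Because $\phi$ is extremal, every vertical prime divisor of $X$ meets $S$. The class $\xi=M|_S$ satisfies $\xi^2=0$, and $\ch_2(T)|_S=0$. Write $F|_S\equiv\xi+uf$ and $L|_S\equiv\xi+vf$. Then \eqref{chern} gives $u+v=0$, while $u\ge0$ since $F$ is nef. Thus
\begin{equation}\label{onS}
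(L-M)|_S\equiv-uf,\qquad (N-M)|_S\equiv0.
\end{equation}

Suppose that $\theta\co M\to L$ is non-zero. Its zero divisor is vertical, hence empty by \eqref{onS}, so $T=M\oplus E$. The subbundle $M\oplus D$ then has conormal bundle $P$, which is nef, so it is integrable by Demailly's theorem. This is absurd, since it does not contain $[D,D]$.

Hence $M\subset E$. Degrees on $f$ now show that $M\subset D$ and that $M\to N$ is non-zero, with vertical zero divisor. By \eqref{onS} this divisor is empty, so $D=W\oplus M$. In particular $M$ is a regular foliation with rational leaves, so $M=T_{X/Y}$ for a $\bP^1$-bundle $p\co X\to Y$.

For local generators $w$ of $W$ and $m$ of $M$, the vectors $w$, $[m,w]$ and $[m,[m,w]]$ form a basis of $T/M=p^*T_Y$. The subbundle $W\subset p^*T_Y$, which has degree $-2$ on fibres, thus embeds each fibre as a smooth conic. This is a conformal structure, and $D$ is its Lorentzian tube.
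\end{proof}

\section{Excluding the residual case}\label{residualsn}

\begin{definition}
Say that $(X,D)$ is \emph{residual} if $F$ and $9P-F$ are both nef.
\end{definition}

Until \S \ref{classsn}, we assume that $(X,D)$ is residual, and we write $\nu:=\nu(P)$. This hypothesis and the value of $\nu$ are unchanged by finite \'etale covers.

We will use the following consequences without comment. Every class in $\Z F+\Z P$ is $\preceq cP$ for some $c$. If $P\equiv0$ on a subvariety, then so is $F$. If $P$ is not big on a subvariety of dimension $j$, then all monomials of degree $j$ in $F$ and $P$ vanish on it. By Lemma \ref{basiclemma}, we also have $\nu\ge1$, and $P$ is positive on every rational curve.

\begin{lemma}\label{amplelemma}
If $P$ is big relative to a morphism $a\co X\to Y$ of projective varieties, then it is $a$-ample.
\end{lemma}
\begin{proof}
Since $5P-K=P+F$ is nef and $a$-big, $P$ is $a$-semi-ample, and defines a birational morphism $X\to X'$ over $Y$. On its fibres we have $P\equiv K\equiv0$. Choose a small effective divisor $\Delta$ with $-\Delta$ ample over $X'$. Unless $X=X'$, the cone theorem for $(X,\Delta)$ gives a contracted rational curve, and this would be $P$-trivial.
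\end{proof}

\subsection{Bogomolov instability}

\begin{proposition}\label{bigprop}
The class $P$ is not big. Hence $\nu\le3$ and all Chern numbers of $X$ vanish; in particular $\chi(\cO_X)=0$.
\end{proposition}
\begin{proof}
Suppose that $P$ is big, hence ample by Lemma \ref{amplelemma}. We use the relations of Lemma \ref{basiclemma}(4). If $s_1=0$, then $(2P)^4=4(2P)^3F$. By Siu's criterion $2P-tF$ is big for $0\le t<1$, so $-L$ is pseudo-effective, a contradiction.

Thus $s_1=s_2>0$, and the Hodge index inequality $s_2^2\ge s_1s_3$ gives $s_3\le s_1$. Set $B:=N-W=2F-P$, and write $\langle A,A'\rangle:=AA'P^2$. Then
\[
\langle B,B\rangle=3s_1-2s_3>0,\qquad \langle B,P\rangle=s_1>0.
\]
Since $c_1(D)^2-4c_2(D)=B^2$, Bogomolov's inequality \cite{Bog} shows that $D$ is not $P$-semistable. Let $M\subset D$ be a saturated destabilising invertible subsheaf. It differs from $W$ because $\langle B,P\rangle>0$, so $M=N-G$ for an effective divisor $G$. Instability and the effectivity of $c_2(D\otimes M^*)=G(G-B)$ give
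\[
\langle B-2G,P\rangle>0,\qquad\langle B,G\rangle\le\langle G,G\rangle.
\]
The second inequality shows that $\langle B-2G,B-2G\rangle\ge\langle B,B\rangle$, so $B-2G$ lies in the positive cone. If $\langle G,G\rangle>0$, then $G$ also lies in the positive cone, contradicting $\langle B-2G,G\rangle\le-\langle G,G\rangle$. Therefore $\langle B,G\rangle\le0$.

On the other hand, take any prime divisor $Z$. By Lemma \ref{basiclemma}(2), $\theta$ embeds $-L$ in the cotangent sheaf of a resolution of $Z$, so $2P-F$ is not big on $Z$. Siu's criterion then gives $2P^3Z\le3P^2FZ$, so $\langle B,Z\rangle\ge\frac13P^3Z>0$. Hence $G=0$.

Thus $M\cong N$ is a subbundle of $T$, so a regular foliation by curves. Bott vanishing gives $c_1(T/M)^4=0$. But $c_1(T/M)=-K-N=-3P$, a contradiction.
\end{proof}

\subsection{Symmetries}

\subsubsection{Contact Hamiltonians}

\begin{proposition}\label{symprop}
If $\nu\ge2$, then there is no $(4-\nu)$-dimensional space of vector fields on $X$ which preserve $D$ and are linearly independent at every point.
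\end{proposition}
\begin{proof}
Let $z$ be a nowhere vanishing vector field preserving $D$, and hence $W$ and $E$. If $\theta(z)=0$, then $z\in W$ because $[z,E]\subset E$. This makes $F$ trivial and $-L=2P$ nef, which is impossible. Thus $\theta(z)$ is a non-zero section of $L$, and its zero divisor $G$ is non-empty by Lemma \ref{basiclemma}(1). Since $[W,z]\subset W$, the image of $z$ in $T/W$ is parallel, so $W$ is tangent to each component $Z$ of $G$.

We claim that $F|_Z\equiv0$. Along $Z$, the field $z$ lies in $E$ and gives a parallel section of $V|_Z$. If this section is zero, then $z$ trivialises $W|_Z$. Otherwise it does not lie in $N$, which is nowhere parallel, so it gives a non-zero section of $(E/D)|_Z=-P|_Z$. Then $P|_Z\equiv0$, and the claim follows.

Note that $F\equiv2P+G$, so $F^2H^2\ge4P^2H^2>0$, while $FZH^2=0$. By the Hodge index theorem, every non-zero effective divisor $G'$ supported on $G$ satisfies
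\begin{equation}\label{negative}
(G')^2H^2<0.
\end{equation}

If $\nu=2$, then our vector fields give a pencil in $|L|$, whose moving part violates \eqref{negative}.

If $\nu=3$, then we use that $-L|_Z\equiv2P|_Z$ is nef and embeds in the cotangent sheaf of a resolution of $Z$. Bogomolov's theorem gives $P^2ZH=0$, and hence $G^2PH=G(F-2P)PH=0$. For the form $(A,A')\mapsto AA'PH$, the class $F$ has positive square, and $G$ is isotropic and orthogonal to $F$. So $G$ lies in the radical, and $GPH^2=0$. Thus $G^2H^2=G(F-2P)H^2=0$, again violating \eqref{negative}.
\end{proof}

\subsubsection{Symmetries from the Albanese map}

\begin{proposition}\label{albprop}
If $\nu\ge2$, then $P$ is not big relative to any morphism from $X$ to an abelian variety.
\end{proposition}
\begin{proof}
Suppose that $P$ is big relative to $a\co X\to A$, with $\dim A$ minimal. By Lemma \ref{amplelemma}, $P$ is $a$-ample. Set $\cV_m:=a_*\cO_X(mP)$ for $m\ge5$. As $mP-K$ is nef and $a$-ample, the twist of $\cV_m$ by an ample line bundle has no higher cohomology, and the same holds after pulling back along any isogeny. By \cite[Theorem 1.2]{Hac}, $\cV_m$ satisfies generic vanishing. In particular, for $\rho\in\Pic^0(A)$ all the groups $\H^i(A,\cV_m\otimes\rho)$ vanish unless $\rho$ lies in the closed set
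\[
\Sigma_m:=\{\rho~:~\H^0(X,mP+\rho)\ne0\}.
\]

We claim that $\Sigma_m$ is finite. If not, then adding divisors gives a line bundle $\Lambda\equiv kP$ and a non-zero abelian subvariety $B\subset\Pic^0(A)$ such that $\Lambda+\rho$ is effective for all $\rho\in B$. Let $\Phi$ be a very general fibre of a resolution of the Iitaka fibration of $\Lambda$. For general $\rho$ and divisors $G_{\pm\rho}\in|\Lambda\pm\rho|$, the restriction of $G_\rho+G_{-\rho}$ to $\Phi$ is the unique member of $|2\Lambda|_\Phi|$. So $G_\rho|_\Phi$ takes finitely many values, and $B$ restricts trivially to $\Phi$. Thus the map $b\co X\to\hat B$ to the dual abelian variety factors through the Iitaka fibration, and $b^*h\preceq cP$ for $h$ ample on $\hat B$ and some $c$. If $A\to\hat B\times A'$ is an isogeny, it follows that $P$ is big relative to $X\to A'$. This contradicts minimality, proving the claim.

The Fourier--Mukai transform of $\cV_m$ therefore has finite support, so $\cV_m$ is a homogeneous vector bundle \cite{Muk}, and $a$ is surjective. Homogeneous bundles are iterated extensions of unitary flat line bundles, so they carry canonical flat connections compatible with tensor products and with all bundle maps \cite[Corollary 3.10]{Sim}. Constant vector fields on $A$ thus act as derivations of the algebra $\cO_A\oplus\bigoplus_{j\ge1}\cV_{5j}$, whose relative $\mathrm{Proj}$ is $X$. Hence the identity component of the stabiliser of $P$ in $\Aut^0(X)$ surjects onto $A$.

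By Rosenlicht's decomposition \cite{Bri}, its largest anti-affine subgroup also surjects onto $A$. An anti-affine group has no non-trivial affine quotient, so this subgroup acts trivially on the projective space of $\H^0(X,\Lambda^2T\otimes P)$. In particular, it preserves $D$. Finally, $\dim A\ge4-\nu$ because $P$ is ample on the fibres of $a$. Lifting constant vector fields from $A$ to this subgroup then contradicts Proposition \ref{symprop}.
\end{proof}

\subsubsection{Symmetries from the nef reduction}

\begin{proposition}\label{toriprop}
If $\nu\in\{2,3\}$, then $n(P)\ne\nu$.
\end{proposition}
\begin{proof}
Suppose otherwise. The nef reduction restricts to a smooth proper morphism $X^\circ\to Y^\circ$, whose fibres have dimension $g=4-\nu\le2$ and numerically trivial Chern classes. These are \'etale quotients of abelian varieties. After shrinking $Y^\circ$, there is thus a finite \'etale cover $X_1\to X^\circ$ which is an abelian scheme $q\co X_1\to Y_1$.

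On a fibre $\Phi$ of $q$, the bundle $T$ is an extension of trivial bundles, and it is also filtered by the numerically trivial line bundles \eqref{roots}. By uniqueness of Jordan--H\"older factors, these line bundles are trivial on $\Phi$. So they are trivial over a small ball in $Y_1$, and we work over a general such ball. There $\theta$ is a holomorphic $1$-form, and functions are constant on fibres.

First, $W$ is not vertical. If it were, then $E\cap T_\Phi=W$. Indeed, the only alternative is that $g=2$ and that $\theta$ is pulled back from $Y_1$, and then $T_\Phi\subset W$. So $V$ would embed in $q^*T_{Y_1}$, compatibly with the partial connections along $W$. The map $N\to q^*T_{Y_1}$ is constant on fibres, so $N$ would be parallel.

A generator $w$ of $W$ therefore projects to a non-vanishing vector field on the ball. After rescaling $\theta$ by a function on the ball, we have $\iota_wd\theta=0$, and the kernel of $d\theta$ splits $T/W\to L$. If $e$ generates $N$, then $e$ and $\nabla_we$ form a basis of $V$. Thus $T/W$ is trivial. The injection $T_\Phi\to(T/W)|_\Phi$ of trivial bundles splits, so $T_\Phi\to T|_\Phi$ splits, and the Kodaira--Spencer map of $q$ vanishes.

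Passing to a further cover, we have $X_1=A\times Y_1$ for an abelian variety $A$. On each fibre, $D$ is a subbundle of a trivial bundle and has trivial determinant, so it is constant. Hence $A$ preserves $D$.

It remains to extend this action. Replace $X_1$ with its Galois closure over $X^\circ$, with group $\Gamma$, and replace $A$ with an isogenous abelian variety acting faithfully. The orbits are the connected components of the fibres over $Y^\circ$, so $\Gamma$ normalises $A$ by rigidity of homomorphisms. Let $\hat X$ be the normalisation of $X$ in $X_1$.

Consider the graph of the rational map $A\times\hat X\dashrightarrow X$. Away from a subset of codimension $2$ in $\hat X$, the variety $\hat X$ is smooth and the graph is flat over it. There the nef class $P$ is numerically trivial on all fibres, since it is so on general ones. An indeterminacy point would thus give a $P$-trivial rational curve, so there is none. It follows that the vector fields generating the action extend to $\hat X$ in codimension $1$, and hence everywhere by normality. So $A$ acts on $\hat X$, necessarily with finite stabilisers.

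If $1\ne\gamma\in\Gamma$ fixes a prime divisor pointwise, then this divisor lies outside $X_1$, so it is $A$-invariant. For its points $x$ and all $t\in A$ we have $\gamma t\gamma^{-1}x=tx$, so $\gamma$ centralises $A$. The quotient of $\hat X$ by the centraliser of $A$ is therefore \'etale over $X$, by purity of the branch locus. The action of $A$ on this cover contradicts Proposition \ref{symprop}.
\end{proof}

\subsection{Fibrations over curves}

\begin{proposition}\label{curveprop}
We have $n(P)\ne1$.
\end{proposition}
\begin{proof}
Otherwise the nef reduction is a morphism $q\co X\to Y$ onto a smooth curve. By the Hodge index theorem, $P$ and $F$ are numerically proportional to a general fibre $\Phi$. Both $P$ and $N$ are positive multiples of $\Phi$, the latter by Lemma \ref{basiclemma}(1).

The form $\theta|_\Phi$ is non-zero, and it is integrable by Demailly's theorem. So $E\cap T_\Phi$ is generically an isotropic plane in $E$, and contains $W$. Let $\cG$ be the foliation defined by $q$. Its normal line bundle is $N_{\cG}=q^*T_Y-\sum(m_i-1)Z_i$, where the $Z_i$ are the components of fibres and the $m_i$ their multiplicities. We have shown that $D\to N_{\cG}$ factors through $N$. The resulting map is non-zero, with vertical zero divisor. Along a component of this divisor $D$ would be tangent to that component, so $N\cong N_{\cG}$ by Lemma \ref{basiclemma}(2).

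Thus $\cG$ is regular, so every fibre is a multiple of a smooth divisor, and $K_{\cG}=K+N=3P$. Since $N$ is positive, the orbifold $Y$ with multiplicities $m_i$ has positive Euler characteristic. There are therefore maps $\bP^1\to Y$ of arbitrarily large degree whose ramification indices over $q(Z_i)$ are divisible by $m_i$.

The normalised pullback $X'\to\bP^1$ is a smooth projective family, and $K_{X'/\bP^1}$ is the pullback of $3P$. This is torsion on the fibres, so it is $\Q$-linearly equivalent to a positive multiple of a fibre. For large degree, $X'$ then has non-negative Kodaira dimension. But by \cite[Theorem 0.2]{VZ}, any surjection from such a manifold to $\bP^1$ has at least three singular fibres.
\end{proof}

\subsection{Producing $P$-trivial curves}

Propositions \ref{bigprop}, \ref{toriprop} and \ref{curveprop} show that $n(P)>\nu$. We now contradict this, separating cases according to the rational quotient of $X$. Recall from \cite{BDPP} that a projective manifold which is not uniruled has pseudo-effective canonical class.

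\subsubsection{Test curves}\label{testsn}

Let $(Z,\Theta)$ be a klt pair with rational boundary, where $Z$ is smooth and projective of dimension at most $4$, and $K_Z+\Theta$ is pseudo-effective. Then $(Z,\Theta)$ has a log minimal model $(Z',\Theta')$ \cite{Bir}. The log abundance theorem says that $K_{Z'}+\Theta'$ is semi-ample; this is \cite{KMM} in dimension $3$ and \cite{OAI2} in dimension $4$. So $K_{Z'}+\Theta'$ is the pullback of an ample class $h$ along a fibration $Z'\to Y$, and $h\preceq K_Z+\Theta$ on a common resolution.

By a \emph{test curve} we mean a general complete intersection curve of large degree in a general fibre $\Psi$ of $Z'\to Y$. The map $Z'\dashrightarrow Z$ is an open immersion away from codimension $2$, so test curves lie in $Z$. They cover a dense subset of $Z$, avoid any prescribed subset of codimension $2$, and have degree $0$ against $K_Z+\Theta$.

We will bound $\dim Y$ as follows. Suppose that $h$ is nef on a smooth birational model over $X$, and that its pushforward to $X$ is $\preceq cP$. Then $h\preceq cP$ on the model, by the negativity lemma. Hence
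\begin{equation}\label{dominate}
h^jP^iH^{4-i-j}>0\quad\text{implies}\quad i+j\le\nu.
\end{equation}

\subsubsection{Non-uniruled fourfolds}

\begin{proposition}\label{nonuniruledprop}
The fourfold $X$ is uniruled.
\end{proposition}
\begin{proof}
Suppose that $K$ is pseudo-effective. Since $\chi(\cO_X)=0$, there is a non-zero holomorphic $1$-form or $3$-form. The graded pieces of $\Omega^1_X$ and of $\Omega^3_X=T\otimes K$ are
\[
F,\ -N,\ P,\ -L\qquad\text{and}\qquad-2L,\ 3P,\ K-P,\ 2P.
\]
By Lemma \ref{basiclemma}(1), one of $F$, $P$, $2P$, $3P$ and $K-P$ is effective. Let $G$ be a corresponding divisor, or $G=0$ in the last case. For small rational $\epsilon>0$, the pair $(X,\epsilon G)$ is klt and
\[
\delta P\preceq K+\epsilon G\preceq cP
\]
for some $\delta,c>0$. In the first case, this uses $K+\epsilon F=(1-\epsilon)K+4\epsilon P$.

The first inequality shows that test curves for $(X,\epsilon G)$ are $P$-trivial, so $n(P)\le\dim Y$. The second shows that $\dim Y\le\nu$, by \eqref{dominate}. This contradicts $n(P)>\nu$.
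\end{proof}

\subsubsection{Rational quotients of small dimension}

Let $X\dashrightarrow R$ be the maximal rationally connected fibration. Then $R$ is not uniruled \cite{GHS}, and $\chi(\cO_R)=\chi(\cO_X)=0$.

\begin{proposition}\label{smallprop}
We have $\dim R=3$.
\end{proposition}
\begin{proof}
Otherwise $R$ is an elliptic curve, or a non-uniruled surface with $\chi(\cO_R)=0$. In the second case, its minimal model has a finite \'etale cover which is an abelian surface or a product of curves of positive genus. In both cases, then, we may assume that $R$ has no rational curves, so that $X\to R$ is a morphism. After an \'etale cover, we may also assume that $R$ is finite over an abelian variety.

A general fibre $\Phi$ has $\chi(\cO_\Phi)=1$, and this is a polynomial in $F|_\Phi$ and $P|_\Phi$, so $P|_\Phi$ is big. Thus $\nu\ge\dim\Phi\ge2$, contradicting Proposition \ref{albprop}.
\end{proof}

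\subsubsection{Fibrations by rational curves}

We may now choose $R$ to be smooth and to map to the Chow variety of $X$. Let $p\co\cU\to R$ be the normalised universal family. It is equidimensional, and the birational morphism $\pi\co\cU\to X$ is finite on fibres of $p$ and an isomorphism near a general fibre $f\cong\bP^1$.

Let $M\subset T$ be the saturated invertible subsheaf tangent to the fibres, and put $Q:=\pi_*p^*K_R$. Then $Q$ is pseudo-effective, and
\begin{equation}\label{ram}
K+M\sim Q+G_0
\end{equation}
for an effective vertical divisor $G_0$. In particular $-M\preceq K\preceq4P$. Say that a divisor $G$ on $X$ is \emph{bounded} if $G\preceq cP$ for some $c$.

The point of the next lemma is that the Engel flag marks at least two points on each fibre.

\begin{lemma}\label{markinglemma}
The class $Q$ is bounded, and there are bounded effective divisors $G_1$ and $\Delta$ with the following properties.
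\begin{enumerate}
\item $G_1\ge G_0$, and $G_1\sim jP-Q$ for some $j\in\{2,3\}$.
\item $\Delta$ is reduced and horizontal, and contains the horizontal components of $G_1$.
\item $k:=\Delta\cdot f\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $d:=P\cdot f\ge1$, the bundles \eqref{roots} have degrees $(-4d-2,\,3d+2,\,-d,\,2d+2)$ on $f$. If $M\not\subset E$, let $G_1-G_0$ be the zero divisor of $M\to L$. If $M\subset E$, then $M\subset D$ and $M\ne W$ for degree reasons, and we let $G_1-G_0$ be the zero divisor of $M\to N$. As $K+L=2P$ and $K+N=3P$, this gives (1), and shows that $G_1$ and $Q$ are bounded.

The map $W|_f\to(T/M)|_f\cong\cO_f^{\oplus3}$ defines a linear system on $f$. Let $r\le3$ be its dimension as a vector space, and $e$ the degree of its moving part. If $M\subset D$, then $-e=\deg(D/M)|_f$, so $e=d+2$. Otherwise, a base point of order $i$ is a zero of $\theta|_M$ of order at least $i$, so $e\ge(4d+2)-2d$. In both cases $e\ge3$, and so $r\ge2$. The Wronskian of the moving part has degree $r(e-r+1)>0$, and it vanishes to order at most $(r-1)(e-r+1)$ at any one point. It therefore has at least two zeros.

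Take local generators $w$ of $W$ and $m$ of $M$, and set $w_0:=w$ and $w_{i+1}:=[m,w_i]$. Then $m\wedge w_0\wedge\dots\wedge w_{r-1}$ defines a non-zero map
\[
W^{\otimes r}\otimes M^{\otimes(1+\binom r2)}\to\Lambda^{r+1}T,
\]
whose divisor of zeros $G_2$ contains the zeros of the Wronskian. The target is filtered by line bundles in $\Z F+\Z P$, and $-M\preceq4P$, so $G_2$ is bounded. Take $\Delta$ to be the reduced horizontal part of $G_1+G_2$.
\end{proof}

\begin{proposition}\label{conicprop}
We have $n(P)\le\nu$.
\end{proposition}
\begin{proof}
We first locate the fibres on which the marked points collide. Write $\Delta\cap f=\{x_1,\dots,x_k\}$, and let $\omega_{il}$ be the $1$-form on $f$ with simple poles of residues $1$ and $-1$ at $x_i$ and $x_l$. Then $\omega:=\prod_{i\ne l}\omega_{il}$ is a rational section of $-k(k-1)M$. It has no poles along vertical divisors: $M$ is tangent to these, and on a finite cover each $\omega_{il}$ is the restriction to $M$ of a form $d\log u$. So
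\[
\mathrm{div}(\omega)=\Xi-2(k-1)\Delta
\]
with $\Xi$ effective and vertical. Since $-M$ and $\Delta$ are bounded, so is $\Xi$. Together with \eqref{ram} and Lemma \ref{markinglemma}, this gives
\begin{equation}\label{classes}
P\equiv\tfrac1j(Q+G_1),\qquad F\equiv4P-Q-G_0-\tfrac1{k(k-1)}\Xi+\tfrac2k\Delta.
\end{equation}

Let $\Sigma\subset\cU$ be the union of the $\pi$-exceptional divisors with the strict transform of $G_1+\Delta+\Xi$. Let $\Theta$ be the divisorial part of the set of points of $R$ whose whole fibre lies in $\Sigma$. Then $\pi_*p^*\Theta$ is bounded.

Now apply \S \ref{testsn} to $(R,\epsilon\Theta)$ for small $\epsilon>0$. Since $P\cdot f>0$, we can use \eqref{dominate} with $i=1$ to get $\dim Y\le\nu-1$. Thus $\dim\Psi\ge4-\nu\ge1$. We will show that for a test curve $C$, the surface over $C$ is covered by $P$-trivial curves dominating $C$. A very general fibre of the nef reduction then dominates a fibre $\Psi$, which proves the proposition.

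As $K_R$ is pseudo-effective, we have $K_R\cdot C=\Theta\cdot C=0$. So every fibre of $p$ over $C$ has a component not contained in $\Sigma$. Choose a finite cover $C'\to C$ over which the $x_i$ become sections, and over which the pulled-back surface has a resolution $S$ with reduced fibres. In each fibre of $S$, select a component whose image is a curve not contained in $\Sigma$. Contracting the other components gives a $\bP^1$-bundle $S_0\to C'$.

The sections $x_i$ are disjoint in $S_0$. Indeed, in a fibre co-ordinate $t$ we have
\[
\omega_{il}=\frac{(x_i-x_l)\,dt}{(t-x_i)(t-x_l)},
\]
so if two sections met, then $\omega$ would vanish along the selected component. A local generator of $M$ lifts to a regular vector field at the generic point of that component, because derivations lift to normalisations. So the image of the component would lie in $\Xi$.

By \eqref{classes}, the pullbacks of $P$ and $F$ to $S$ are numerically equivalent to combinations of the $x_i$ and contracted curves. Their pushforwards $P_0$ and $F_0$ to $S_0$ are thus nef combinations of the $x_i$, and all coefficients in $F_0$ are positive. Hence $x_i^2\ge0$ for all $i$. Disjoint sections satisfy $x_i^2+x_l^2=0$, so
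\[
x_i^2=P_0\cdot x_i=F_0\cdot x_i=P_0^2=0.
\]
Since $P$ is nef on $S$ and $P_0^2=0$, it is numerically the pullback of $P_0$. The contracted curves are therefore $P$-trivial rational curves, so they map to points of $X$.

If $k\ge3$, then $S_0\cong C'\times\bP^1$, and the constant sections are the required curves. If $k=2$, then $S_0=\bP(\cO\oplus\cL)$, where $\cL$ is the normal bundle of $x_1$, and it suffices to show that $\cL$ is torsion.

The fibres of $p$ over $C$ are irreducible and not contained in $\Sigma$, so they meet neither $G_0$ nor the $\pi$-exceptional divisors. The exceptional locus of $\pi$ has pure codimension $1$, since $X$ is smooth. Thus near $p^{-1}(C)$ the map $\pi$ is an isomorphism and $p$ is smooth. We obtain an exact sequence
\[
0\to\cL\to T|_{x_1}\to T_R|_{C'}\to0,
\]
in which the middle term is filtered by the line bundles \eqref{roots}, all of degree $0$. The bundle $T_R|_C$ is an extension of a trivial bundle by $T_\Psi|_C$.

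These conclusions hold for every test curve. So away from codimension $2$ in $\Psi$, the divisor $\Delta$ defines an \'etale double cover, on which the Jordan--H\"older factors of $T_\Psi$ have rank $1$. The variety $\Psi$ is klt and not uniruled, with $K_\Psi\equiv0$, so it has canonical singularities. By \cite{GKP}, it has a quasi-\'etale cover which is the product of an abelian variety and a variety whose tangent sheaf is a sum of strongly stable sheaves of rank at least $2$. The second factor must be a point. Hence the Jordan--H\"older factors of $T_R|_{C'}$ are torsion line bundles.

At least three of the four bundles \eqref{roots} are therefore torsion on $x_1$. Any two of them generate a subgroup of finite index in $\Z F+\Z P$, so all four are torsion. One of them is $\cL$, which completes the proof.
\end{proof}

\section{The classification}\label{classsn}

\begin{theorem}\label{mainthm}
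Every Engel structure on a smooth connected complex projective fourfold is either the Cartan prolongation of a projective contact threefold or the Lorentzian tube of a projective threefold with a holomorphic conformal structure.
\end{theorem}
\begin{proof}
By Propositions \ref{cartanprop} and \ref{tubeprop}, any other Engel structure is residual. For a residual structure, Propositions \ref{bigprop}, \ref{toriprop} and \ref{curveprop} give $n(P)>\nu$. Propositions \ref{nonuniruledprop} and \ref{smallprop} then show that the rational quotient is a threefold, and Proposition \ref{conicprop} gives $n(P)\le\nu$. So there are no residual structures.
\end{proof}

\begin{corollary}\label{listcor}
The projective Engel manifolds are precisely the following:
\begin{enumerate}
\item the Cartan prolongation of $\bP^3$, which is also the Lorentzian tube of the smooth quadric threefold;
\item the Cartan prolongations of the manifolds of contact elements of smooth projective surfaces;
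\item the Lorentzian tubes of conformal structures on \'etale quotients of abelian threefolds;
\item the Lorentzian tubes of conformal structures on smooth compact quotients of the three-dimensional Lie ball.
\end{enumerate}
In particular, every projective Engel manifold is a $\bP^1$-bundle over a threefold, with fibres tangent to the Engel distribution.
\end{corollary}
\begin{proof}
By \cite{Ye,KPSW,Dem}, a projective contact threefold is either $\bP^3$ or the projectivised cotangent bundle of a surface. By \cite{JR}, a projective threefold with a holomorphic conformal structure is a quadric, an \'etale quotient of an abelian threefold, or a quotient of the Lie ball. The Legendrian lines in $\bP^3$ are parametrised by the quadric, which identifies the two descriptions in (1).
\end{proof}

\begin{remark}
Without \cite{OAI2}, the proof shows that a projective Engel manifold missing from this list would have to be non-uniruled, with all Chern numbers zero. It would also carry a klt pair $(X,\epsilon G)$, with $K+\epsilon G$ pseudo-effective, having no good minimal model.
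\end{remark}

\end{document}
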